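\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\Per}{\mathrm{Per}}

\begin{document}

\title[A Maximum Principle for KMS States]{A Maximum Principle for the KMS States of Self-similar $k$-Graph C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a strongly connected finite $k$-graph carrying a locally faithful, finite-state, self-similar action of a countable group $G$. We give a short proof of the theorem of Li and Yang that identifies the KMS simplex of $\O_{G,\Lambda}$ with the tracial state space of the C*-algebra of the periodicity group $\Per_{G,\Lambda}$. The proof rests on the maximum principle for finite Markov chains, and needs neither amenability nor pseudo freeness. We also observe that the Perron-Frobenius eigenvector of $\Lambda$ is always $G$-invariant, so that the simplex is never empty.
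\end{abstract}

\maketitle

\section{Introduction}

To a self-similar action of a group $G$ on a $k$-graph $\Lambda$, Li and Yang \cite{LY21} attached a C*-algebra $\O_{G,\Lambda}$, extending constructions of Kumjian-Pask \cite{KP00}, Nekrashevych \cite{Nek09} and Exel-Pardo \cite{EP17}. In \cite{LY18} they determined its KMS states for the preferred dynamics. They assume that $G$ is amenable, that $\Lambda$ is finite and strongly connected, and that the action is pseudo free, locally faithful and finite-state. Their main theorem \cite[Remark~6.3 and Theorem~6.12]{LY18} is a dichotomy. If the Perron-Frobenius eigenvector $x_\Lambda$ is $G$-invariant, the KMS simplex is affinely isomorphic to the tracial state space of $\ca(\Per_{G,\Lambda})$; if not, it is empty.

The case of trivial $G$ is due to an Huef, Laca, Raeburn and Sims \cite{HLRS15}. Their proof has three main parts: a periodicity theory for the path space, a central unitary representation of the periodicity group, and a geometric decay estimate showing that the exceptional periodic paths form a null set. Li and Yang extend all three parts, and produce KMS states from a Cartan subalgebra of a groupoid model. Afsar, Brownlowe, Ramagge and Whittaker \cite{ABRW19} treat self-similar actions of groupoids without pseudo freeness, again through periodicity theory, central unitaries and measure computations. Another route passes through Neshveyev's description \cite{Nes13} of KMS states on groupoid C*-algebras; see \cite[Section~12]{HLRS15} and Christensen \cite{Chr17}. There one still has to identify the isotropy almost everywhere. For finite-state self-similar groups this was recently done by Miller and Scarparo \cite[Section~6]{MS26}.

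Here we prove the theorem of Li and Yang (Theorem~\ref{T:main}) from a single elementary argument. Fix the degrees of $\mu$ and $\nu$. The KMS condition and the Cuntz-Krieger relations express the normalized value of a KMS state at $s_\mu u_gs_\nu^*$ as an average of zeros and of other values of the same kind. By the finite-state condition, iterating this involves only finitely many values, so one of them has the largest modulus. Examining that one (Theorem~\ref{T:max}) shows at once that
\begin{itemize}
\item[(1)] KMS states vanish in every degree outside $\Per_{G,\Lambda}$;
\item[(2)] a period that occurs at one path occurs at all paths; and
\item[(3)] any two KMS states are linearly dependent in each degree.
\end{itemize}
It then remains to write down one KMS state and to move it by the gauge action.

No groupoid, Cartan subalgebra, decay estimate or separate periodicity theory is used, and we never need to construct central unitaries. Apart from basic facts on measures and C*-algebras, the only result we quote is Perron's theorem on positive matrices. We do not assume amenability or pseudo freeness, but in view of \cite{ABRW19} we claim no novelty for that. The invariance of $x_\Lambda$, which is a hypothesis in \cite{LY18, ABRW19}, turns out to be automatic in our setting (Lemma~\ref{L:PF}). So the empty alternative of the dichotomy does not occur.

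Several ingredients are borrowed. The Perron-Frobenius argument, the measure $M$, the state $\omega$ and its gauge translates come from \cite{HLRS15}; we only add the group. Cycline triples, Lemma~\ref{L:cyc}(ii) and the sums $V_p$ come from \cite{LY18}, and cycline pairs go back to \cite{BNR14}. The maximum principle is classical for Markov chains. Our contribution is to apply it to triples, where it does the work of all three parts mentioned above.

Two consequences, including the explicit formula of \cite[Theorem~6.10]{LY18}, are derived in Subsection~\ref{SS:app}. Section~\ref{S:eg} contains examples.

\subsection*{Notation and conventions}
We have $0\in\bN$, and $1\le k\le\infty$. When $k=\infty$, elements of $\bN^k$ and $\bZ^k$ are finitely supported, while $\bT^k$ and $\bR^k$ are full products. We write $e_i$ for the generators of $\bN^k$, and $z^p:=\prod_i z_i^{p_i}$. Numbered statements of \cite{LY18} refer to the arXiv version.

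\section{Preliminaries}

This section fixes the objects, following \cite{KP00, LY21, LY18}, and proves the standard facts about them that we need.

\subsection{$k$-graphs and infinite paths}
A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\bN^k$ such that each $\lambda$ with $d(\lambda)=m+n$ has exactly one factorization $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. Put $\Lambda^n:=d^{-1}(n)$, and let $r,s:\Lambda\to\Lambda^0$ be the range and source maps. Throughout, $\Lambda$ is \emph{finite} (each $\Lambda^n$ is finite), \emph{source-free} (each $v\Lambda^n$ is nonempty) and \emph{strongly connected} (each $v\Lambda w$ is nonempty).

An \emph{infinite path} $y$ is a family of paths $y(0,n)\in\Lambda^n$, $n\in\bN^k$, in which $y(0,m)$ is an initial segment of $y(0,n)$ for $m\le n$. The infinite paths form a compact space $\Lambda^\infty$, the inverse limit of the finite sets $\Lambda^n$. The cylinders $Z(\lambda):=\{y: y(0,d(\lambda))=\lambda\}$ are nonempty and form a base of clopen sets. Concatenation $y\mapsto\lambda y$ is a homeomorphism of $Z(s(\lambda))$ onto $Z(\lambda)$.

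\subsection{Self-similar actions}
Let a countable group $G$ act on $\Lambda$ by bijections that preserve $d$ and commute with $r$ and $s$. The action is \emph{self-similar} if it comes with restrictions $g|_\mu\in G$ such that $g|_v=g$ for $v\in\Lambda^0$, $1_G|_\mu=1_G$, and
\[
g\cdot(\mu\nu)=(g\cdot\mu)(g|_\mu\cdot\nu),\qquad
g|_{\mu\nu}=(g|_\mu)|_\nu,\qquad
(gh)|_\mu=g|_{h\cdot\mu}\,h|_\mu
\]
whenever $s(\mu)=r(\nu)$. In particular, $s(g\cdot\mu)=g|_\mu\cdot s(\mu)$. The formula $(g\cdot y)(0,n):=g\cdot(y(0,n))$ defines an action on $\Lambda^\infty$, for which $g\cdot Z(\lambda)=Z(g\cdot\lambda)$ and $g\cdot(\lambda y)=(g\cdot\lambda)(g|_\lambda\cdot y)$.

\begin{defn}
A self-similar action is
\begin{enumerate}
\item \emph{locally faithful} if, for each $v\in\Lambda^0$, only $1_G$ fixes $v\Lambda$ pointwise;
\item \emph{finite-state} if $\{g|_\mu:\mu\in\Lambda\}$ is finite for each $g\in G$;
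\item \emph{pseudo free} if $g\cdot\mu=\mu$ and $g|_\mu=1_G$ together imply $g=1_G$.
\end{enumerate}
\end{defn}

Until the end of Section~\ref{S:KMS}, $(G,\Lambda)$ is a locally faithful, finite-state, self-similar action.

\subsection{The Perron-Frobenius eigenvector}
The matrices $T_n(v,w):=|v\Lambda^nw|$ satisfy $T_mT_n=T_{m+n}$. Let $\rho_i$ be the spectral radius of $T_{e_i}$, and put $\rho:=(\rho_i)_i$.

\begin{lem}\label{L:PF}
The $T_n$ have exactly one common nonnegative eigenvector $x_\Lambda$ with coordinate sum $1$. It is strictly positive, each $\rho_i$ is positive, and
\begin{equation}\label{E:PF}
\sum_{\lambda\in v\Lambda^\ell}\rho^{-\ell}x_\Lambda(s(\lambda))=x_\Lambda(v)
\qquad(v\in\Lambda^0,\ \ell\in\bN^k).
\end{equation}
Moreover, $x_\Lambda(g\cdot v)=x_\Lambda(v)$ for all $g\in G$ and $v\in\Lambda^0$.
\end{lem}

\begin{proof}
By strong connectivity, some finite sum $B$ of matrices $T_n$ has strictly positive entries. Perron's theorem \cite[Chapter~8]{HJ13} says that such a matrix has exactly one nonnegative eigenvector $x_\Lambda$ with coordinate sum $1$, and that $x_\Lambda$ is strictly positive and spans its eigenspace. Each $T_{e_i}$ commutes with $B$, and so has $x_\Lambda$ as an eigenvector. As $x_\Lambda$ is strictly positive and $T_{e_i}\ne0$, the eigenvalue is positive and equals $\rho_i$. This gives \eqref{E:PF}.

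Each $g\in G$ maps $v\Lambda^nw$ bijectively onto $(g\cdot v)\Lambda^n(g\cdot w)$. Hence $v\mapsto x_\Lambda(g\cdot v)$ is also an eigenvector of $B$, and must equal $x_\Lambda$.
\end{proof}

By \eqref{E:PF} and Kolmogorov's extension theorem, there is a Borel probability measure $M$ on $\Lambda^\infty$ with $M(Z(\lambda))=\rho^{-d(\lambda)}x_\Lambda(s(\lambda))$. Checking on cylinders, we see that
\begin{equation}\label{E:M}
M\text{ is $G$-invariant},\qquad
M(\lambda E)=\rho^{-d(\lambda)}M(E)\ \text{ for Borel }E\subseteq Z(s(\lambda)).
\end{equation}

\subsection{The C*-algebra $\O_{G,\Lambda}$}
This is the universal unital C*-algebra generated by a unitary representation $u$ of $G$ and partial isometries $s_\mu$ ($\mu\in\Lambda$), where the $s_v$ ($v\in\Lambda^0$) are orthogonal projections with sum $1$, and
\[
s_\mu s_\nu=s_{\mu\nu},\quad
s_\mu^*s_\mu=s_{s(\mu)},\quad
s_v=\sum_{\lambda\in v\Lambda^\ell}s_\lambda s_\lambda^*,\quad
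u_gs_\mu=s_{g\cdot\mu}u_{g|_\mu}
\]
for $s(\mu)=r(\nu)$, $v\in\Lambda^0$, $\ell\in\bN^k$ and $g\in G$. These relations give $s_\nu^*s_\mu=\delta_{\mu,\nu}s_{s(\mu)}$ when $d(\mu)=d(\nu)$.

By a \emph{triple} we mean $t=(\mu,g,\nu)\in\Lambda\times G\times\Lambda$ with $s(\mu)=g\cdot s(\nu)$, and we write $a_t:=s_\mu u_gs_\nu^*$. Let $\T_{m,n}$ be the set of triples with $d(\mu)=m$ and $d(\nu)=n$, and let $A_{m,n}$ be the linear span of $\{a_t:t\in\T_{m,n}\}$. For every $\ell\in\bN^k$,
\begin{equation}\label{E:refine}
a_t=\sum_{\lambda\in s(\nu)\Lambda^\ell}s_\mu u_gs_\lambda s_\lambda^*s_\nu^*
=\sum_{\lambda\in s(\nu)\Lambda^\ell}s_{\mu(g\cdot\lambda)}u_{g|_\lambda}s_{\nu\lambda}^*.
\end{equation}
So $A_{m,n}\subseteq A_{m+\ell,n+\ell}$, and for $p\in\bZ^k$ the union $A_p:=\bigcup_{m-n=p}A_{m,n}$ is directed. Since $A_{m,n}^*=A_{n,m}$ and $A_{m,n}A_{n,\ell}\subseteq A_{m,\ell}$, we have $A_p^*=A_{-p}$ and $A_pA_q\subseteq A_{p+q}$. Also $s_\mu\in A_{d(\mu)}$ and $u_g=\sum_v s_{g\cdot v}u_gs_v\in A_0$. Thus the $A_p$ span a dense $*$-subalgebra. The \emph{gauge action} $\gamma$ of $\bT^k$ is given by $\gamma_z(a)=z^pa$ for $a\in A_p$.

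\section{A Maximum Principle for Self-Similar $k$-Graphs}

This section is purely combinatorial. Its main result, Theorem~\ref{T:max}, is the heart of the proof.

\begin{defn}[\cite{LY18}]
A triple $(\mu,g,\nu)$ is \emph{cycline} if $\mu(g\cdot y)=\nu y$ for every $y\in Z(s(\nu))$. We put
\[
\Per_{G,\Lambda}:=\{d(\mu)-d(\nu):(\mu,g,\nu)\text{ is cycline}\}.
\]
\end{defn}

Let $t=(\mu,g,\nu)\in\T_{m,n}$ and $\lambda\in s(\nu)\Lambda$. Factor
\begin{equation}\label{E:factor}
\mu(g\cdot\lambda)=\xi\mu',\qquad \nu\lambda=\zeta\nu',\qquad
\text{where } d(\xi)=d(\zeta)=d(\lambda).
\end{equation}
Then $t_\lambda:=(\mu',g|_\lambda,\nu')$ again lies in $\T_{m,n}$, and $s(\nu')=s(\lambda)$. We say that $\lambda$ is \emph{matched} for $t$ if $\xi=\zeta$.

\begin{lem}\label{L:cyc}
\begin{enumerate}
\item A triple $t=(\mu,g,\nu)$ is cycline if and only if every $\lambda\in s(\nu)\Lambda$ is matched for $t$. In that case every $t_\lambda$ is cycline.
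\item Two cycline triples in $\T_{m,n}$ with the same last entry are equal.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $y\in Z(s(\lambda))$ we have
\[
\mu(g\cdot(\lambda y))=\xi\mu'(g|_\lambda\cdot y)\qquad\text{and}\qquad \nu\lambda y=\zeta\nu'y.
\]
If $t$ is cycline these paths coincide, so $\xi=\zeta$ and $t_\lambda$ is cycline. Conversely, suppose that every $\lambda$ is matched, and let $y\in Z(s(\nu))$. Taking $\lambda=y(0,\ell)$ shows that $\mu(g\cdot y)$ and $\nu y$ have the same initial segment of degree $\ell$, for every $\ell$.

(ii) Suppose that $\mu(g\cdot y)=\nu y=\tilde\mu(h\cdot y)$ for all $y\in Z(s(\nu))$, with $d(\mu)=d(\tilde\mu)$. Then $\mu=\tilde\mu$, and $h^{-1}g$ fixes $s(\nu)\Lambda$ pointwise. Local faithfulness gives $g=h$.
\end{proof}

\begin{defn}
A function $H:\T_{m,n}\to\bC$ is \emph{harmonic} if, for all $t=(\mu,g,\nu)\in\T_{m,n}$ and $\ell\in\bN^k$,
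\[
H(t)=\rho^{-\ell}\sum_{\substack{\lambda\in s(\nu)\Lambda^\ell\\ \lambda\text{ matched for }t}}H(t_\lambda).
\]
\end{defn}

\begin{thm}\label{T:max}
Let $m,n\in\bN^k$.
\begin{enumerate}
\item If $H$ is a nonzero harmonic function on $\T_{m,n}$, then each $\eta\in\Lambda^n$ is the last entry of a cycline triple in $\T_{m,n}$ at which $H$ is nonzero.
\item The harmonic functions on $\T_{m,n}$ form a vector space of dimension at most one.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Choose $t_0=(\mu_0,g_0,\nu_0)$ with $H(t_0)\ne0$, and let
\[
S:=\{(\mu,g,\nu)\in\T_{m,n}: g=g_0|_\kappa\text{ for some }\kappa\in\Lambda s(\nu)\}.
\]
This set contains $t_0$, and it is finite by the finite-state condition. It is closed under $t\mapsto t_\lambda$, because $(g_0|_\kappa)|_\lambda=g_0|_{\kappa\lambda}$. Let $t=(\mu,g,\nu)$ be a point of $S$ at which
\[
f(\mu,g,\nu):=|H(\mu,g,\nu)|\,/\,x_\Lambda(s(\nu))
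\]
is largest; thus $f(t)>0$. For every $\ell\in\bN^k$, harmonicity gives
\begin{equation}\label{E:max}
f(t)\le\sum_{\substack{\lambda\in s(\nu)\Lambda^\ell\\ \lambda\text{ matched for }t}}
\frac{\rho^{-\ell}x_\Lambda(s(\lambda))}{x_\Lambda(s(\nu))}\,f(t_\lambda).
\end{equation}
The weights are positive, and by \eqref{E:PF} their sum over \emph{all} $\lambda\in s(\nu)\Lambda^\ell$ is $1$. Since $f(t_\lambda)\le f(t)$, it follows that every $\lambda\in s(\nu)\Lambda$ is matched and satisfies $f(t_\lambda)=f(t)$. So every $t_\lambda$ is cycline by Lemma~\ref{L:cyc}(i), and $H(t_\lambda)\ne0$. Given $\eta\in\Lambda^n$, use strong connectivity to choose $\lambda\in s(\nu)\Lambda$ of the form $\kappa\eta$. The last entry of $t_\lambda$ is then $\eta$.

(ii) If there is a nonzero harmonic function, then $\T_{m,n}$ contains a cycline triple $t$ by (i). No other cycline triple in $\T_{m,n}$ has the same last entry, by Lemma~\ref{L:cyc}(ii). So (i) shows that $H\mapsto H(t)$ is injective on harmonic functions.
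\end{proof}

\section{KMS States of $\O_{G,\Lambda}$}\label{S:KMS}

We first check that KMS states give harmonic functions. We then construct one KMS state, and compare all others with it.

\subsection{Basic properties}
For $\theta\in\bR^k$, consider the dynamics $\alpha^\theta_\sigma:=\gamma_{e^{i\sigma\theta}}$ ($\sigma\in\bR$), and let $0<\beta<\infty$. The span of the $A_p$ is a dense invariant $*$-algebra of analytic elements. So a state $\phi$ is KMS$_\beta$ for $\alpha^\theta$, in the sense of \cite[Definition~5.3.1]{BR97}, exactly when $\phi(ab)=e^{-\beta\theta\cdot p}\phi(ba)$ for all $p\in\bZ^k$, $a\in A_p$ and $b\in\O_{G,\Lambda}$. For such a state,
\[
\phi(s_v)=\sum_{\lambda\in v\Lambda^\ell}\phi(s_\lambda s_\lambda^*)
=e^{-\beta\theta\cdot\ell}\sum_{w\in\Lambda^0}T_\ell(v,w)\phi(s_w),
\]
and Lemma~\ref{L:PF} forces $e^{\beta\theta_i}=\rho_i$ for all $i$. Hence nothing is lost by taking $\beta=1$ and the \emph{preferred dynamics} $\theta=\ln\rho$. As in \cite{LY18}, a \emph{KMS state of $\O_{G,\Lambda}$} therefore means a state $\phi$ with
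\begin{equation}\label{E:KMS}
\phi(ab)=\rho^{-p}\phi(ba)\qquad(p\in\bZ^k,\ a\in A_p,\ b\in\O_{G,\Lambda}).
\end{equation}

\begin{lem}\label{L:harm}
If $\phi$ is a KMS state, then $t\mapsto\phi(a_t)$ is harmonic on each $\T_{m,n}$.
\end{lem}

\begin{proof}
In the notation of \eqref{E:factor}, the term of \eqref{E:refine} indexed by $\lambda$ is $s_\xi a_{t_\lambda}s_\zeta^*$. By \eqref{E:KMS},
\[
\phi(s_\xi a_{t_\lambda}s_\zeta^*)=\rho^{-\ell}\phi(a_{t_\lambda}s_\zeta^*s_\xi)
=\delta_{\xi,\zeta}\,\rho^{-\ell}\phi(a_{t_\lambda}).\qedhere
\]
\end{proof}

\subsection{Auxiliary results}
On $\ell^2(\Lambda^\infty)$, put $\pi(u_g)\delta_y:=\delta_{g\cdot y}$, and put $\pi(s_\lambda)\delta_y:=\delta_{\lambda y}$ for $y\in Z(s(\lambda))$ and $\pi(s_\lambda)\delta_y:=0$ otherwise. These operators satisfy the defining relations of $\O_{G,\Lambda}$, the last one because $g\cdot(\lambda y)=(g\cdot\lambda)(g|_\lambda\cdot y)$. So they define a representation $\pi$. For $t=(\mu,g,\nu)$, the operator $\pi(a_t)$ sends $\delta_{\nu y}$ to $\delta_{\mu(g\cdot y)}$ and kills $\delta_y$ for $y\notin Z(\nu)$. In particular,
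\begin{equation}\label{E:proj}
\pi(a_t)\text{ is the projection onto }\ell^2(Z(\nu))\text{ if $t$ is cycline.}
\end{equation}

\begin{prop}\label{P:omega}
The formula
\[
\omega(a):=\int_{\Lambda^\infty}\langle\pi(a)\delta_y,\delta_y\rangle\,dM(y)
\]
defines a KMS state of $\O_{G,\Lambda}$.
\end{prop}

\begin{proof}
For $a=a_t$ the integrand is the indicator function of the closed set $\{\nu y:\mu(g\cdot y)=\nu y\}$. By linearity and uniform approximation it is Borel for every $a$, so $\omega$ is a state. The validity of \eqref{E:KMS} for all $b$ is preserved under products and adjoints of elements $a$. So it suffices to take $a=s_\lambda$ and $a=u_g$. The substitutions $y\mapsto\lambda y$ and $y\mapsto g\cdot y$ give, by \eqref{E:M},
\begin{align*}
\omega(s_\lambda b)
&=\int_{Z(\lambda)}\langle\pi(b)\delta_y,\pi(s_\lambda)^*\delta_y\rangle\,dM(y)\\
&=\rho^{-d(\lambda)}\int_{Z(s(\lambda))}\langle\pi(b)\delta_{\lambda y},\delta_y\rangle\,dM(y)
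=\rho^{-d(\lambda)}\omega(bs_\lambda),\\
\omega(u_gb)
&=\int\langle\pi(b)\delta_y,\delta_{g^{-1}\cdot y}\rangle\,dM(y)
=\int\langle\pi(b)\delta_{g\cdot y},\delta_y\rangle\,dM(y)=\omega(bu_g).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{L:per}
For $p\in\bZ^k$, the following are equivalent:
\begin{enumerate}
\item $p\in\Per_{G,\Lambda}$;
\item there is $V_p\in A_p$ with $\pi(V_p)=1$;
\item some KMS state is nonzero on $A_p$.
\end{enumerate}
Consequently, $\Per_{G,\Lambda}$ is a subgroup of $\bZ^k$.
\end{lem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $t=(\mu,g,\nu)\in\T_{m,n}$ be cycline, with $m-n=p$. By \eqref{E:proj}, $\omega(a_t)=M(Z(\nu))>0$. So by Lemma~\ref{L:harm} and Theorem~\ref{T:max}(i), each $\eta\in\Lambda^n$ is the last entry of a cycline triple $t(\eta)\in\T_{m,n}$. The sets $Z(\eta)$ partition $\Lambda^\infty$, so $V_p:=\sum_{\eta\in\Lambda^n}a_{t(\eta)}$ satisfies $\pi(V_p)=1$.

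(ii)$\Rightarrow$(iii) holds because $\omega(V_p)=1$, and (iii)$\Rightarrow$(i) follows from Lemma~\ref{L:harm} and Theorem~\ref{T:max}(i).

Finally, $1\in A_0$, and for $p,q\in\Per_{G,\Lambda}$ the element $V_q^*V_p\in A_{p-q}$ has $\pi(V_q^*V_p)=1$. So $\Per_{G,\Lambda}$ is a group.
\end{proof}

\subsection{The KMS simplex of $\O_{G,\Lambda}$}
For each $p\in\Per_{G,\Lambda}$ fix any $V_p$ as in Lemma~\ref{L:per}(ii), with $V_0=1$. Let $w_p$ denote the canonical unitaries of $\ca(\Per_{G,\Lambda})$.

\begin{thm}\label{T:main}
Let $(G,\Lambda)$ be a locally faithful, finite-state, self-similar action of a countable group on a strongly connected finite $k$-graph. Then $x_\Lambda$ is $G$-invariant, and there is an affine homeomorphism $\phi\mapsto\tau_\phi$ from the KMS simplex of $\O_{G,\Lambda}$ onto the tracial state space of $\ca(\Per_{G,\Lambda})$. It is given by $\tau_\phi(w_p)=\phi(V_p)$, and for $a\in A_p$,
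\begin{equation}\label{E:main}
\phi(a)=\begin{cases}
\phi(V_p)\,\omega(a)&\text{if }p\in\Per_{G,\Lambda},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{thm}

\begin{proof}
The invariance of $x_\Lambda$ is part of Lemma~\ref{L:PF}.

Let $\phi$ be a KMS state and $a\in A_p$. If $p\notin\Per_{G,\Lambda}$, then $\phi(a)=0$ by Lemma~\ref{L:per}. Otherwise choose $m,n$ with $a,V_p\in A_{m,n}$. By Lemma~\ref{L:harm} and Theorem~\ref{T:max}(ii), the restrictions of $\phi$ and $\omega$ to $A_{m,n}$ are linearly dependent. As $\omega(V_p)=1$, this proves \eqref{E:main}.

For $p,q\in\Per_{G,\Lambda}$ we have $\omega(V_q^*V_p)=1$, so $\phi(V_q^*V_p)=\phi(V_{p-q})$ by \eqref{E:main}. For a finite sum $b=\sum_pc_pV_p$ it follows that
\[
\sum_{p,q}c_p\overline{c_q}\,\phi(V_{p-q})=\phi(b^*b)\ge0.
\]
Thus $p\mapsto\phi(V_p)$ is a normalized positive definite function, and it defines a state $\tau_\phi$ of $\ca(\Per_{G,\Lambda})$. This algebra is commutative, so all of its states are tracial. The map $\phi\mapsto\tau_\phi$ is affine and weak*-continuous, and it is injective by \eqref{E:main}.

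Now let $\tau$ be any state of $\ca(\Per_{G,\Lambda})$, and extend it to a state of $\ca(\bZ^k)=C(\bT^k)$. This gives a probability measure $P$ on $\bT^k$ with $\int z^p\,dP(z)=\tau(w_p)$ for $p\in\Per_{G,\Lambda}$. Each $\omega\circ\gamma_z$ satisfies \eqref{E:KMS}, and hence so does the state $\phi:=\int\omega\circ\gamma_z\,dP(z)$. Since $\phi(V_p)=\int z^p\,dP(z)$, we have $\tau_\phi=\tau$. So the map is a continuous bijection between compact Hausdorff spaces, and therefore a homeomorphism.
\end{proof}

\subsection{Two applications}\label{SS:app}
The proof of the main theorem is now complete. We recover two further statements of \cite{LY18}; for the first, compare \cite[Corollaries~6.13 and 6.14]{LY18}.

\begin{cor}\label{C:per}
Every $p\in\Per_{G,\Lambda}$ satisfies $\rho^p=1$. The KMS state of $\O_{G,\Lambda}$ is unique if and only if $\Per_{G,\Lambda}=\{0\}$.
\end{cor}

\begin{proof}
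By \eqref{E:KMS}, $1=\omega(V_pV_p^*)=\rho^{-p}\omega(V_p^*V_p)=\rho^{-p}$. The second claim is immediate from Theorem~\ref{T:main}.
\end{proof}

The second is \cite[Theorem~6.10]{LY18}, and it is the only place where we use pseudo freeness. Note that $\phi(V_p)$ does not depend on the choice of $V_p$, by \eqref{E:main}.

\begin{cor}\label{C:formula}
Suppose also that $(G,\Lambda)$ is pseudo free. For every KMS state $\phi$ and every triple $t=(\mu,g,\nu)$,
\[
\phi(s_\mu u_gs_\nu^*)=\begin{cases}
\rho^{-d(\mu)}x_\Lambda(s(\mu))\,\phi(V_{d(\mu)-d(\nu)})&\text{if $t$ is cycline},\\
0&\text{otherwise.}
\end{cases}
\]
\end{cor}

\begin{proof}
If $t$ is cycline, then $Z(\mu)=Z(\nu)$, so $\omega(a_t)=M(Z(\mu))$ and \eqref{E:main} gives the first case.

We claim that if $\lambda$ is matched for $t\in\T_{m,n}$ and $t_\lambda$ is cycline, then $t$ is cycline. Since $\omega(a_{t_\lambda})>0$, Theorem~\ref{T:max}(i) provides a cycline triple $\tilde t=(\tilde\mu,h,\nu)\in\T_{m,n}$. By Lemma~\ref{L:cyc}, $\lambda$ is matched for $\tilde t$ and $\tilde t_\lambda=t_\lambda$. So $\tilde\mu(h\cdot\lambda)=\zeta\mu'=\mu(g\cdot\lambda)$ and $h|_\lambda=g|_\lambda$. Hence $\tilde\mu=\mu$, and $h^{-1}g$ fixes $\lambda$ with $(h^{-1}g)|_\lambda=1_G$. Pseudo freeness gives $t=\tilde t$, proving the claim.

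Suppose that $\phi(a_{t_0})\ne0$ for some $t_0$ that is not cycline. Repeat the proof of Theorem~\ref{T:max}(i) for $H(t)=\phi(a_t)$, maximizing $f$ only over the non-cycline members of $S$. By the claim, all the triples on the right of \eqref{E:max} lie in this smaller set. So every $\lambda$ is matched for the maximizer, contradicting Lemma~\ref{L:cyc}(i).
\end{proof}

\section{Examples}\label{S:eg}

In both examples, $\Lambda$ is the $1$-graph with one vertex $v$ and $N\ge2$ edges, so that $\rho=N$ and $M$ is the uniform Bernoulli measure.

\subsection{Self-similar groups}
Here local faithfulness is just faithfulness. For a faithful finite-state self-similar group $G$, Corollary~\ref{C:per} shows that $\omega$ is the only KMS state, and $\omega(u_g)$ is the measure of the fixed-point set of $g$; compare \cite{LRRW14, MS26}. If the action is not pseudo free, some $g\ne1_G$ fixes a cylinder pointwise. Then $\omega(u_g)>0$ although $(v,g,v)$ is not cycline. So Corollary~\ref{C:formula}, unlike Theorem~\ref{T:main}, does need pseudo freeness.

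\subsection{An action that is not locally faithful}
Let $G=\bZ$ act trivially on $\Lambda$, with $g|_\mu=g$. This action is pseudo free and finite-state, and $\Per_{G,\Lambda}=\{0\}$. But $\O_{G,\Lambda}\cong\O_N\otimes C(\bT)$, and tensoring the KMS state of $\O_N$ with any state of $C(\bT)$ gives a KMS state. So local faithfulness cannot be omitted from Theorem~\ref{T:main}.

\end{document}
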